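\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of well-posedness for the KdV hierarchy]{A short proof of local well-posedness for the generalized KdV hierarchy at high regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q53, 35A01; Secondary 37K10, 35G25}
\keywords{KdV hierarchy, local well-posedness, modified energy, parabolic resonance}

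\begin{abstract}
We derive the Kenig--Pilod well-posedness theorem in $H^s$, $s>4l-\frac92$, for KdV-type equations of order $2l+1$ from a single $L^2$ estimate for the linearized equation. On the line the proof covers the whole class. On the torus, where the original statement is known to fail for some equations, it covers exactly those for which the statement is true.
\end{abstract}

\maketitle

\section{Introduction}

The Korteweg--de Vries (KdV) equation belongs to a sequence of commuting Hamiltonian flows $\dt u=\dx\operatorname{grad}H_l(u)$ of order $2l+1$, the \emph{KdV hierarchy} \cite{La}. If one keeps the scaling of these flows and lets their coefficients be arbitrary, one arrives at the equations
\begin{equation}\label{eq}
\dt u+\dx^{2l+1}u=F(u),\qquad x\in M=\R\ \text{or}\ \T=\R/2\pi\mathbb Z,\quad l\ge2,
\end{equation}
where $u$ is real valued and $F(u)$ is a real linear combination of the products
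\begin{equation}\label{nonlin}
\dx^{j_1}u\cdots\dx^{j_d}u,\qquad 2\le d\le l+1,\qquad j_1+\dots+j_d=2(l-d)+3 .
\end{equation}
This is the class studied by Kenig and Pilod in \cite{KP}. They allow a constant $c\neq0$ in front of $\dx^{2l+1}u$. Since every term carries an odd number of derivatives, this constant is removed by rescaling $t$ and, if $c<0$, reflecting $x$.

For the hierarchy itself, Saut \cite{Sa} constructed weak solutions and Schwarz \cite{Sch} proved uniqueness of regular periodic ones. Klaus, Koch and Liu \cite{KKL} have reached $H^{-1}(\R)$ by means of complete integrability. For general coefficients, \eqref{eq} was solved in weighted spaces by Kenig, Ponce and Vega \cite{KPV} and, when $F$ is in divergence form, in Fourier--Lebesgue spaces by Gr\"unrock \cite{Gr}. In $H^s(\R)$, terms such as $u\dx^{2l-1}u$ rule out Picard iteration \cite{Pi}. The case $l=2$ on the line was nevertheless settled for $s\ge4$ by Ponce \cite{Po}, for $s>\frac52$ by Kwon \cite{Kw}, who used a modified energy, and for $s\ge2$ in \cite{GKK,KP5}.

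Theorem 1.1 of \cite{KP} asserts that \eqref{eq} is locally well-posed in $H^s(M)$ for all $l\ge2$ and $s>4l-\frac92$. Its proof is written for the model nonlinearity $u\dx^{2l-1}u$. On the torus the assertion cannot hold for every $F$: Tsugawa \cite[Section 1]{Ts} showed that
\[
\dt u+\dx^{11}u=\dx\big((\dx u)^4\big),
\]
which is of the form \eqref{eq} with $l=5$, has no solution for some periodic data of high Sobolev regularity.

The aim of this article is to give a short proof of the theorem of Kenig and Pilod, in the same range of $s$, for every equation for which it is true. On the torus, the relevant condition is that $l-1$ explicit differential polynomials, computed one after another from $F$, be $x$-derivatives. We then call $F$ \emph{nonresonant}; see Definition \ref{defres}.

\begin{theorem}\label{main}
Let $l\ge2$ and $s>s_l=4l-\frac92$. Suppose either that $M=\R$, or that $M=\T$ and $F$ is nonresonant. For every $r>0$ there is $T=T(r)>0$ such that each $\phi\in H^s(M)$ with $\|\phi\|_{H^s}\le r$ is the initial value of exactly one solution $u\in C([0,T]:H^s(M))$ of \eqref{eq}. The map $\phi\mapsto u$ is continuous from this ball into $C([0,T]:H^s(M))$.
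\end{theorem}

The second theorem shows that no true case has been left out.

\begin{theorem}\label{torus}
Let $M=\T$, $l\ge2$ and $s>s_l$.
\begin{enumerate}
\item If $l\le4$, every $F$ is nonresonant. If $l\ge5$, then $u^{l-5}(\dx u)^3\dx^2u$ is resonant.
\item For every $l$, the multiples of $u\dx^{2l-1}u$ are nonresonant. So are the Hamiltonian nonlinearities $F=\dx\operatorname{grad}H$, where $H$ is the integral of a differential polynomial. This includes the whole KdV hierarchy.
\item If $F$ is resonant, there is $\phi\in H^s(\T)$ which is not the initial value of a solution in $C([0,T]:H^s(\T))$ for any $T>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
This resonance, and the idea of deducing nonexistence from smoothing in the opposite time direction, are due to Tsugawa \cite{Ts}. He obtained the corresponding dichotomy for polynomials in $u,\dx u,\dx^2u,\dx^3u$ and integers $s\ge13$. Here $F$ may contain derivatives up to order $2l-1$.
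\end{remark}

In \cite{KP}, the energy is corrected in $l-1$ rounds, each of which cancels errors of higher degree left by the previous one. This is done for a solution in $H^s$, for a difference in $L^2$ and in $H^s$, and again in the presence of dissipation. The argument uses higher-order Kato--Ponce commutator estimates, a reduction to small data and two limiting procedures.

We use only one energy, for the equation linearized at a smooth solution $u$. Apart from a cutoff at low frequencies, it is
\[
\int v^2+\sum_{k=1}^{l-1}\int b_k\,(\dx^{-k}v)^2 .
\]
The errors are sorted by the number of derivatives falling on $v$, regardless of their degree in $u$. This gives a triangular system in which each $b_k$ is found by one integration. The resulting $L^2$ estimate applies to the difference of two solutions. It also applies to $\dt^qu$, which solves the \emph{same} linearized equation up to a harmless source term, and so it controls high Sobolev norms of integer order. A telescoping series then yields existence, persistence and continuous dependence for real $s$, all at once. No commutator estimate and no smallness assumption is needed.

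Several ingredients have a history. The part of $b_k$ which is linear in $u$ gives cubic corrections of the kind used in \cite{Kw,KP}, and a form of Lemma \ref{ibp} appears in \cite{KP}. Bounded primitives are the basis of the gauge transformations in \cite{HO,KPV}. Kondo and Okamoto \cite{KO} obtain such a primitive, for Schr\"odinger equations, by splitting a coefficient into an exact part and an integrable part. For linear equations, lower-order terms are removed one order at a time by Kim \cite{Kim}, following Mizuhara and Tarama. The use of time derivatives in place of space derivatives is classical; see Kato \cite{Ka} and, for modified energies, Planchon, Tzvetkov and Visciglia \cite{PTV}. The last step is the Bona--Smith argument \cite{BS}, in the dyadic form that comes from Tao's frequency envelopes and is developed in \cite{ABITZ}. None of the results of these papers is used in the proofs.

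Section \ref{prelim} collects some elementary lemmas and Section \ref{energy} contains the energy estimates. Theorem \ref{main} is proved in Section \ref{proofmain} and Theorem \ref{torus} in Section \ref{prooftorus}.

\bigskip
\noindent\textbf{Notation.}
We put $m=2l+1$ and fix $\sigma$ with $s_l<\sigma<s$. Thus $H^\sigma$ controls $4l-5$ derivatives in $L^2\cap L^\infty$, and $\sigma>\max\{m-\frac32,\,l+1\}$. We write $\|\cdot\|$ for the norm of $L^2(M)$, $H^\infty=\bigcap_rH^r$, $\jb\xi=(1+\xi^2)^{1/2}$ and $L^p_TH^r=L^p([0,T]:H^r)$. The Fourier multipliers with symbols $|\xi|$, $\jb\xi$ and $\mathbf 1_{|\xi|\le K}$ are denoted by $D$, $J$ and $P_{\le K}$. On $\T$, integrals in $\xi$ are sums.

We shall work with the regularized equation
\begin{equation}\label{reg}
\dt u=\Lambda_\epsilon u+F(u),\qquad \Lambda_\epsilon=-\dx^m-\epsilon D^{2l},\qquad 0\le\epsilon\le1 .
\end{equation}
A solution is \emph{smooth} if it is continuous in time with values in every $H^r$; it is then $C^\infty$ in time as well. Our standing hypothesis on $u$ will be
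\begin{equation}\label{H}
u\ \text{is a smooth solution of \eqref{reg} on } [0,T],\qquad T\le1,\qquad \|u\|_{L^\infty_TH^\sigma}\le R .
\end{equation}
Constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on $F$, $R$ and the Sobolev indices. They do not depend on $T$ or on the viscosity $\epsilon$.

\section{Preliminary estimates}\label{prelim}

\subsection{Integration by parts}

\begin{lemma}\label{ibp}
For $p\ge1$ there are real numbers $\gamma_{p,r}$ such that
\begin{equation}\label{ibp.1}
2\int c\,z\,\dx^pz=\sum_{0\le r\le p/2}\gamma_{p,r}\int\dx^{p-2r}c\,(\dx^rz)^2
\end{equation}
whenever $z\in H^\infty$ and $c$ is bounded together with all its derivatives. Moreover $\gamma_{m,0}=-1$ and $\gamma:=\gamma_{m,l}=(-1)^{l+1}m\ne0$.
\end{lemma}

\begin{proof}
A symmetric polynomial in $\xi,\eta$ is a polynomial in $\xi+\eta$ and $\xi\eta$, so we may define $\gamma_{p,r}$ by
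\[
\xi^p+\eta^p=\sum_{0\le r\le p/2}\gamma_{p,r}(-\xi-\eta)^{p-2r}(\xi\eta)^r .
\]
This says that $2z\dx^pz=\sum_r\gamma_{p,r}(-\dx)^{p-2r}\big((\dx^rz)^2\big)$, whence \eqref{ibp.1}. To find $\gamma_{m,0}$, take $\eta=0$. To find $\gamma_{m,l}$, divide by $\xi+\eta$ and let $(\xi,\eta)\to(1,-1)$.
\end{proof}

\subsection{Products and dyadic sums}

\begin{lemma}\label{product}
Let $d\ge2$, $p\ge0$ and $j_1+\dots+j_d\le p+m-2$. If $p=0$, or if $\max_ij_i\le p$, then
\[
\|\dx^{j_1}f\cdots\dx^{j_d}f\|\lesssim\|f\|_{H^\sigma}^{d-1}\|f\|_{H^p}.
\]
\end{lemma}

\begin{proof}
Suppose that $|\xi_1|\ge\dots\ge|\xi_d|$; the other orderings are treated in the same way. Then $\prod_i|\xi_i|^{j_i}$ is at most $\jb{\xi_1}^{m-2}$ if $p=0$, and at most $\jb{\xi_1}^p\jb{\xi_2}^{m-2}$ if $j_1\le p$. In both cases Young's inequality gives the bound $\|f\|_{H^p}\|\jb\xi^{m-2}\widehat f\|_{L^1}^{d-1}$. This is enough, since $\sigma>m-\frac32$.
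\end{proof}

\begin{lemma}\label{sum}
Let $0<r<n$. For any finite family $g_N\in H^n$, $N\in\{1,2,4,\dots\}$,
\[
\Big\|\sum_Ng_N\Big\|_{H^r}^2\lesssim\sum_NN^{2r}\big(\|g_N\|^2+N^{-2n}\|g_N\|_{H^n}^2\big).
\]
\end{lemma}

\begin{proof}
Let $\omega_N(\xi)=N^{2r}(1+N^{-2n}\jb\xi^{2n})$. Splitting the sum at $N=\jb\xi$, we see that $\sum_N\omega_N^{-1}\lesssim\jb\xi^{-2r}$. By the Cauchy--Schwarz inequality, $\jb\xi^{2r}|\sum_N\widehat g_N|^2\lesssim\sum_N\omega_N|\widehat g_N|^2$. Now integrate in $\xi$.
\end{proof}

\subsection{The coefficients of the energy}

\begin{definition}
A \emph{monomial} is a finite product of factors of the following kinds, and its \emph{weight} is the sum of their weights.
\begin{itemize}
\item \emph{Local factors} $\dx^ju$, of weight $j+2$.
\item Only if $M=\R$: \emph{integral factors} $\int_{-\infty}^xg$, of weight $w-1$. Here $g$ is a previously constructed monomial of odd weight $w$ with at least three local factors (those under its integral signs do not count).
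\end{itemize}
We denote by $\A_w$ the real span of the monomials of weight $w$, with $\A_0=\R$.
\end{definition}

The integrals converge for $u\in H^\infty$, since the product of two local factors is integrable. Clearly $\A_w\A_{w'}\subset\A_{w+w'}$ and $\dx\A_w\subset\A_{w+1}$. By \eqref{nonlin}, $F\in\A_{m+2}$.

\begin{lemma}\label{primitive}
Let $w$ be odd. If $M=\R$, or if $w\le7$, then $\A_w=\dx\A_{w-1}$.
\end{lemma}

\begin{proof}
Write a monomial of weight $w$ as $PQ$, where $P$ collects the local factors and $Q$ the integral factors. As $Q$ has even weight, $P$ carries an odd number of derivatives.

Suppose that $P$ has at least three factors. On $\R$, $\int_{-\infty}^xPQ$ is in $\A_{w-1}$ by definition. On $\T$, with $w\le7$, the only possibility is $u^2\dx u=\frac13\dx(u^3)$.

If $P$ has one or two factors, then $P=\dx\widetilde P$ for a linear or quadratic differential polynomial $\widetilde P$. Indeed, in the quadratic case $P$ equals some $\pm\dx^iu\,\dx^{i+1}u=\pm\frac12\dx\big((\dx^iu)^2\big)$ modulo derivatives. Hence $PQ=\dx(\widetilde PQ)-\widetilde P\,\dx Q$. Every monomial of $\widetilde P\,\dx Q$ has at least three local factors, so we are back in the first case.
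\end{proof}

\begin{lemma}\label{bounds}
Let $b\in\A_w$.
\begin{enumerate}
\item If $w\le4l-3$, $u\in H^\infty$ and $\|u\|_{H^\sigma}\le R$, then $\|b\|_{L^\infty}\lesssim1$.
\item If $w\le2l-2$ and $u$ satisfies \eqref{H}, then
\begin{equation}\label{bt}
(\dt+\dx^m)b=h_0+\dx h_1\qquad\text{with}\qquad\|h_0\|_{L^\infty}+\|h_1\|_{L^\infty}\lesssim1 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $b$ is a monomial. It is multilinear in its \emph{entries}, by which we mean all the $\dx^ju$ occurring in it, under integral signs or not. By H\"older's inequality, $\|b\|_{L^\infty}$ is at most the product of the $L^2\cap L^\infty$ norms of the entries, and these are $O(1)$ when $j\le4l-5$. Counting weights, we see that either $b=\dx^{w-2}u$, or every entry has $j\le w-4$. This proves (1).

Let $w\le2l-2$. If every entry has $j\le w-4\le2l-6$, then $\dx^mb$ and, by \eqref{reg}, $\dt b$ involve derivatives of $u$ of order at most $2l-6+m=4l-5$. Both are therefore bounded. If $b=\dx^ju$ with $j\le2l-4$, then
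\[
(\dt+\dx^m)b=\dx^jF(u)-(-1)^l\epsilon\,\dx\big(\dx^{j+2l-1}u\big),
\]
which has the form \eqref{bt} because $j+2l-1\le4l-5$.
\end{proof}

\section{Energy estimates}\label{energy}

\subsection{Energy estimate for the linearized equation}
We write the linearization of $F$ at $u$ in the form
\[
F'(u)v=\sum_{j=0}^{m-2}\dx^j(a_jv),\qquad a_j\in\A_{m-j},
\]
and set $\cL=-\dx^m+F'(u)$. Let $K\ge1$. To a function $v$ we associate the functions $z_p$, $p\in\mathbb Z$, given by $\widehat z_p=(\mathrm i\xi)^p\mathbf 1_{|\xi|>K}\widehat v$. Thus $\dx z_p=z_{p+1}$ and $\|z_p\|\le K^{-1}\|z_{p+1}\|$.

Let $b_0=1$, and let $b_1,\dots,b_{l-1}$ be real functions, bounded together with all their derivatives. The \emph{modified energy} is the symmetric bilinear form $E$ with
\begin{equation}\label{E}
E(v,v)=\|P_{\le K}v\|^2+\sum_{i=0}^{l-1}\int b_i\,z_{-i}^2 .
\end{equation}
It is continuous on $L^2\times L^2$ and on $H^{-l}\times H^l$. Its variation will be expressed through the functions
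\begin{equation}\label{rho}
\rho_k=\sum_{i=0}^{k-1}\Big(-\gamma_{m,l-k+i}\,\dx^{2(k-i)+1}b_i+\sum_{p\ge2(l-k)}\gamma_{p,l-k}\,\dx^{p-2(l-k)}c_{i,p}\Big),
\end{equation}
where $1\le k\le l-1$ and, for $p\ge1$,
\[
c_{i,p}=\sum_{j=2i+p}^{m-2}(-1)^{j-i}\binom{j-i}{i+p}a_j\,\dx^{j-2i-p}b_i .
\]
Two features of \eqref{rho} matter. First, $\rho_k$ involves only $u$ and $b_0,\dots,b_{k-1}$. Second, if $b_i\in\A_{2i}$ for $i<k$, then $c_{i,p}\in\A_{m-p}$ and so $\rho_k\in\A_{2k+1}$.

\begin{lemma}\label{form}
Let $u\in H^\infty$ with $\|u\|_{H^\sigma}\le R$, and suppose that
\begin{equation}\label{bx}
\|\dx^jb_i\|_{L^\infty}\lesssim1\qquad\text{whenever}\quad 2i+j\le4l-3 .
\end{equation}
Then $K=K(R)$ can be fixed so that the following hold for all $v\in H^{l+1}$.

\smallskip
(1) \underline{Coercivity}. $\frac12\|v\|^2\le E(v,v)\le\frac32\|v\|^2$ and $E(D^{2l}v,v)\ge0$.

\smallskip
(2) \underline{Energy identity}.
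\begin{equation}\label{identity}
2E(\cL v,v)=\sum_{k=1}^{l-1}\int(\rho_k-\gamma\,\dx b_k)\,z_{l-k}^2+\sum_{i=1}^{l-1}\int\dx^mb_i\,z_{-i}^2+O(\|v\|^2).
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $v\in H^\infty$. Hypothesis \eqref{bx} controls $l$ derivatives of each $b_i$. Hence $|E(v,v)-\|v\|^2|\le CK^{-2}\|v\|^2$ and
\[
E(D^{2l}v,v)=\|\dx^lv\|^2+\sum_{i=1}^{l-1}\int z_{l-i}\,\dx^l(b_iz_{-i})\ge(1-CK^{-2})\|\dx^lv\|^2,
\]
with $C$ independent of $K$. We fix $K$ with $CK^{-2}\le\frac12$, and (1) follows.

In the proof of (2), $\equiv$ denotes equality up to $O(\|v\|^2)$. Recall that $\|z_p\|\le\|v\|$ for $p\le0$. Since $m\le4l-3$, Lemma \ref{bounds} bounds $a_j$ and its first $j$ derivatives. Thus $P_{\le K}\cL$ and $F'(u)P_{\le K}$ are bounded on $L^2$. We may therefore ignore the first term of \eqref{E} and replace $F'(u)v$ by $F'(u)z_0$. Consider the term of index $i$ in \eqref{E}.

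By Lemma \ref{ibp}, the contribution of $-\dx^m$ is
\begin{equation}\label{disp}
-2\int b_i\,z_{-i}\,\dx^mz_{-i}\equiv\int\dx^mb_i\,z_{-i}^2-\sum_{r=1}^{l-i}\gamma_{m,i+r}\int\dx^{m-2i-2r}b_i\,z_r^2 .
\end{equation}
Here we discarded the terms with $1-i\le r\le0$. They have at most $m-2$ derivatives on $b_i$, and $2i+m-2\le4l-3$, so \eqref{bx} applies.

The contribution of $\dx^j(a_jz_0)$ is $2\int b_iz_{-i}\,\dx^{j-i}(1-P_{\le K})(a_jz_0)$. It is $O(\|v\|^2)$ if $j\le i$. If $j>i$, we discard the part containing $P_{\le K}$ and integrate by parts $j-i$ times. The Leibniz rule then gives
\[
(-1)^{j-i}\sum_{p=-i}^{j-2i}\binom{j-i}{i+p}\,2\int a_j\,\dx^{j-2i-p}b_i\;z_0z_p .
\]
The terms with $p\le0$ are $O(\|v\|^2)$ by \eqref{bx}, because $j-p\le3l-2\le4l-3$. Summing over $j$ and using Lemma \ref{ibp} again, we are left with
\begin{equation}\label{lower}
\sum_{p\ge1}2\int c_{i,p}\,z_0\,\dx^pz_0\equiv\sum_{r\ge1}\sum_{p\ge2r}\gamma_{p,r}\int\dx^{p-2r}c_{i,p}\,z_r^2 .
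\end{equation}
The terms with $r=0$ were discarded because $\dx^pc_{i,p}$ is bounded. Since $c_{i,p}=0$ for $p>2(l-i)-1$, only indices $r<l-i$ occur in \eqref{lower}.

Finally, we add \eqref{disp} and \eqref{lower} over $i$ and collect the terms with $r=l-k$. The indices $i<k$ give $\rho_k$, the index $i=k$ gives $-\gamma\dx b_k$, and the others give nothing.
\end{proof}

The identity \eqref{identity} tells us to solve the triangular system
\begin{equation}\label{system}
\gamma\,\dx b_k=\rho_k,\qquad b_k\in\A_{2k},\qquad k=1,\dots,l-1 .
\end{equation}
By Lemma \ref{primitive}, this is always possible on $\R$, and it is possible on $\T$ if $l\le4$. For example, $F=u\dx^3u$ gives $\rho_1=3\dx u$ and $b_1=-\frac35u$.

\begin{definition}\label{defres}
Let $M=\T$. We call $F$ \emph{nonresonant} if \eqref{system} is solvable, that is, if each of $\rho_1,\dots,\rho_{l-1}$ in turn is the $x$-derivative of a differential polynomial. Otherwise we call $F$ \emph{resonant}.
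\end{definition}

Until the end of Section \ref{proofmain}, we assume that $M=\R$ or that $F$ is nonresonant.

\begin{proposition}\label{linear}
Let $u$ satisfy \eqref{H} and let $0\le\nu\le1$. If $v\in C([0,T]:H^\sigma)$ and $f\in C([0,T]:L^2)$ satisfy $\dt v=\Lambda_\nu v+F'(u)v+f$, then, uniformly in $\nu$,
\begin{equation}\label{linear.1}
\|v(t)\|^2\lesssim\|v(0)\|^2+\int_0^t\|f\|^2\,dt',\qquad0\le t\le T .
\end{equation}
\end{proposition}

\begin{proof}
Let the $b_k$ solve \eqref{system}. By Lemma \ref{bounds}, they satisfy \eqref{bx} and \eqref{bt}. As $v$ is continuous in $H^{l+1}$ and $C^1$ in $H^{-l}$, we can differentiate the energy:
\[
\frac d{dt}E(v,v)=2E(\cL v,v)-2\nu E(D^{2l}v,v)+2E(f,v)+\sum_{i=1}^{l-1}\int\dt b_i\,z_{-i}^2 .
\]
For $i\ge1$, \eqref{bt} gives
\[
\int(\dt+\dx^m)b_i\;z_{-i}^2=\int h_0z_{-i}^2-2\int h_1z_{-i}z_{1-i}=O(\|v\|^2).
\]
Lemma \ref{form} therefore implies that
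\begin{equation}\label{dE}
\frac d{dt}E(v,v)\le\sum_{k=1}^{l-1}\int(\rho_k-\gamma\,\dx b_k)\,z_{l-k}^2+C\big(\|v\|^2+\|f\|^2\big).
\end{equation}
The sum vanishes by \eqref{system}. Coercivity and Gronwall's inequality give \eqref{linear.1}.
\end{proof}

\subsection{Energy estimate for the solution}

\begin{proposition}\label{high}
Let $n=qm$, with $q\ge1$ an integer. If $u$ satisfies \eqref{H}, then
\[
\|u\|_{L^\infty_TH^n}\lesssim\|u(0)\|_{H^n}.
\]
\end{proposition}

\begin{proof}
For $p\ge1$ we have $\dt^pu=\Lambda_\epsilon^pu+G_p(u)$, where
\[
G_1=F,\qquad G_{p+1}(u)=\Lambda_\epsilon^pF(u)+G_p'(u)\big(\Lambda_\epsilon u+F(u)\big).
\]
By induction, $G_p$ is a differential polynomial, with coefficients bounded uniformly in $\epsilon$, whose terms have at least two factors and at most $pm-2$ derivatives in total. Lemma \ref{product} gives $\|G_q(u)\|\lesssim\|u\|_{H^{n-2}}$. The symbol of $\Lambda_\epsilon$ has modulus between $|\xi|^m$ and $2\jb\xi^m$. Interpolating $H^{n-2}$ between $L^2$ and $H^n$, we find that $v=\dt^qu$ satisfies
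\begin{equation}\label{equiv}
\|v\|\lesssim\|u\|_{H^n}\lesssim\|v\|+\|u\| .
\end{equation}

Now apply $\dt^q$ to \eqref{reg}. We get $\dt v=\Lambda_\epsilon v+F'(u)v+f$, where $f$ is a linear combination of products
\[
\prod_{i=1}^d\dx^{j_i}\dt^{p_i}u,\qquad\sum_ij_i\le m-2,\qquad\sum_ip_i=q,\qquad\max_ip_i\le q-1 .
\]
Replace each $\dt^{p_i}u$ by its expression in terms of space derivatives. Every resulting term has at most $n+m-2$ derivatives in total, and at most $(q-1)m+m-2<n$ on any one factor. Thus $\|f\|\lesssim\|u\|_{H^n}$ by Lemma \ref{product}.

The same lemma gives $\|F(u)\|\lesssim\|u\|$, so that $\|u(t)\|\lesssim\|u(0)\|$ by Duhamel's formula and Gronwall's inequality. Combining these bounds with \eqref{linear.1} and \eqref{equiv}, we obtain
\[
\|u(t)\|_{H^n}^2\lesssim\|u(0)\|_{H^n}^2+\int_0^t\|u\|_{H^n}^2\,dt',
\]
and Gronwall's inequality ends the proof.
\end{proof}

\subsection{Energy estimate for the differences}

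\begin{proposition}\label{diff}
Let $u$ satisfy \eqref{H}. Let $\widetilde u\in C([0,T]:H^\sigma)$ solve \eqref{reg} with $\nu\in[0,1]$ in place of $\epsilon$, and suppose that $\|\widetilde u\|_{L^\infty_TH^\sigma}\le R$. Then
\[
\|\widetilde u-u\|_{L^\infty_TL^2}\lesssim\|\widetilde u(0)-u(0)\|+|\epsilon-\nu|\,\|u\|_{L^\infty_TH^{2l}} .
\]
\end{proposition}

\begin{proof}
The difference $v=\widetilde u-u$ solves $\dt v=\Lambda_\nu v+F'(u)v+f$ with
\[
f=\big[F(u+v)-F(u)-F'(u)v\big]+(\epsilon-\nu)D^{2l}u .
\]
Each term of the bracket has at least two factors $\dx^jv$, and at most $m-2$ derivatives in total. We bound the factors $\dx^ju$ in $L^\infty$ and use Lemma \ref{product} with $p=0$. Since $\|v\|_{H^\sigma}\le2R$, the bracket is $O(\|v\|)$ in $L^2$. The claim follows from \eqref{linear.1} and Gronwall's inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

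For $\epsilon>0$, equation \eqref{reg} is semilinear parabolic. Indeed, $F:H^\alpha\to H^{\alpha-2l+1}$ is Lipschitz on bounded sets for $\alpha\ge\sigma$, since the target space is an algebra, while
\[
\|e^{t\Lambda_\epsilon}\|_{H^\beta\to H^{\beta+\theta}}\le C_{\epsilon,\theta}\,t^{-\theta/(2l)},\qquad0<t\le1,\quad\theta\ge0 .
\]
With $\theta=2l-1$, the contraction principle gives a local solution in $H^\sigma$, which extends as long as its $H^\sigma$ norm stays bounded. With $\theta=2l-\frac12$, we see that the Duhamel term has half a derivative more than the solution. By iteration, the solution is smooth if its initial value is in $H^\infty$.

Fix a multiple $n$ of $m$ with $n>s+1$. Let $\|\phi\|_{H^s}\le r$ and put $R=r+1$. For $N=1,2,4,\dots$, let $u_N$ be the smooth solution of \eqref{reg} with
\[
\epsilon=N^{-n},\qquad u_N(0)=\phi_N:=P_{\le N}\phi .
\]
We shall measure errors by the norms
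\[
e_N(\phi)=\Big(\int\min\{1,\jb\xi/N\}^{2(n-s)}\jb\xi^{2s}|\widehat\phi(\xi)|^2\,d\xi\Big)^{1/2}\le\|\phi\|_{H^s}.
\]
By dominated convergence, $e_N(\phi)\to0$ as $N\to\infty$. Summing a geometric series over dyadic $L$ for each $\xi$, we also have
\begin{equation}\label{tail}
\sum_{L\ge N}L^{2(s-n)}\|\phi_{2L}\|_{H^n}^2\lesssim e_N(\phi)^2 .
\end{equation}

\subsection{\textit{A priori} estimates on the solutions $u_N$}\label{apriori}
Fix a dyadic number $N_*$. Suppose that the $u_N$ with $N\le N_*$ exist on $[0,T']$, where $T'\le1$, and that their $H^\sigma$ norms are at most $R$ there. On this interval, Propositions \ref{high} and \ref{diff} give $\|u_N\|_{H^n}\lesssim\|\phi_N\|_{H^n}$ and, for $N<N_*$,
\[
\|u_{2N}-u_N\|\lesssim\|\phi_{2N}-\phi_N\|+N^{-n}\|\phi_N\|_{H^n}.
\]
Hence
\begin{equation}\label{step}
\|u_{2N}-u_N\|+N^{-n}\|u_{2N}-u_N\|_{H^n}\lesssim N^{-n}\|\phi_{2N}\|_{H^n}.
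\end{equation}
We add these differences by means of Lemma \ref{sum} and \eqref{tail}, and get
\begin{equation}\label{cauchy}
\|u_{N'}-u_N\|_{L^\infty_{T'}H^s}\lesssim e_N(\phi),\qquad N\le N'\le N_* .
\end{equation}
As $\|u_1\|_{H^n}\lesssim1$, it follows that $\|u_N\|_{H^s}\lesssim1$ for all $N\le N_*$.

The function $u_N(t)-e^{t\Lambda_\epsilon}\phi_N$ is thus $O(1)$ in $H^s$. By Duhamel's formula it is $O(t)$ in $L^2$. Interpolation yields
\[
\|u_N(t)\|_{H^\sigma}\le r+Ct^{1-\sigma/s},\qquad 0\le t\le T',
\]
with $C$ independent of $N_*$ and $T'$. Choose $T=T(r)\le1$ with $CT^{1-\sigma/s}\le\frac12$. For $T'\le T$, the assumed bound $R$ improves to $R-\frac12$. By continuity in time and the extension property, our supposition holds with $T'=T$. Since $N_*$ was arbitrary, every $u_N$ satisfies \eqref{H}, and \eqref{cauchy} holds on $[0,T]$ for all $N\le N'$.

\subsection{Existence and persistence}\label{existence}
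By \eqref{cauchy}, $u_N$ converges in $C([0,T]:H^s)$ to a function $u$, and
\begin{equation}\label{rate}
\|u-u_N\|_{L^\infty_TH^s}\lesssim e_N(\phi).
\end{equation}
In particular $F(u_N)\to F(u)$ in $C([0,T]:L^2)$. Letting $N\to\infty$ in \eqref{reg}, we see that $u$ solves \eqref{eq} with $u(0)=\phi$.

\subsection{Uniqueness}\label{uniqueness}
Let $\widetilde u\in C([0,T']:H^s)$, $T'\le T$, be any solution of \eqref{eq} with $\widetilde u(0)=\phi$. Proposition \ref{diff}, with $\nu=0$ and a larger $R$ if necessary, gives
\[
\|\widetilde u-u_N\|_{L^\infty_{T'}L^2}\lesssim\|\phi-\phi_N\|+N^{-n}\|\phi_N\|_{H^n}\lesssim N^{-s}.
\]
Hence $\widetilde u=u$ on $[0,T']$.

\subsection{Continuity of the flow map}
Let $\|\psi\|_{H^s}\le r$, and let $\widetilde u_N$ and $\widetilde u$ be constructed from $\psi$ as above. Propositions \ref{high} and \ref{diff} and \eqref{tail} show that on $[0,T]$
\begin{align*}
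\|u_N-\widetilde u_N\|_{H^s}&\lesssim N^s\|u_N-\widetilde u_N\|+N^{s-n}\|u_N-\widetilde u_N\|_{H^n}\\
&\lesssim N^s\|\phi-\psi\|+e_N(\phi)+e_N(\psi).
\end{align*}
Using \eqref{rate} and $e_N(\psi)\le e_N(\phi)+\|\phi-\psi\|_{H^s}$, we conclude that
\[
\|u-\widetilde u\|_{L^\infty_TH^s}\lesssim e_N(\phi)+N^s\|\phi-\psi\|_{H^s}.
\]
Let $\psi\to\phi$ and then $N\to\infty$. This completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{torus}}\label{prooftorus}

In this section $M=\T$. We saw after \eqref{system} that every $F$ is nonresonant if $l\le4$. For $F=u^{l-5}(\dx u)^3\dx^2u$ we have $a_j=0$ for $j>2$. Thus \eqref{rho} and \eqref{system} give $\rho_k=b_k=0$ for $1\le k<l-1$, and
\[
\rho_{l-1}=\gamma_{2,1}a_2=-2u^{l-5}(\dx u)^3 .
\]
The derivative of a differential polynomial is affine in the highest derivative of $u$ that it contains, so $\rho_{l-1}$ is not of this form. This proves (1).

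\subsection{The resonant term}
Let $F$ be resonant, and let $\kappa$ be the first index for which \eqref{system} cannot be solved. Denote by $\mu(u)$ the mean of $\rho_\kappa$ over $\T$. The functional $\mu$ is Lipschitz on bounded sets of $H^\sigma$. It changes sign when $u(x)$ is replaced by $u(-x)$, because $\rho_\kappa$ has odd weight.

Moreover, $\mu$ does not vanish identically on $H^\infty$. Suppose that it did, and let $P$ be the part of $\rho_\kappa$ of degree $d$. Put $P_j=\partial P/\partial(\dx^ju)$. Then $\int P$ vanishes identically, and so does its gradient $\sum_j(-\dx)^jP_j$. By Euler's identity, $d\cdot P=\sum_jP_j\dx^ju$, and this differs from $u\sum_j(-\dx)^jP_j=0$ by an element of $\dx\A_{2\kappa}$. Hence $\rho_\kappa\in\dx\A_{2\kappa}$, contrary to the choice of $\kappa$.

Let $g$ be the sum of the terms of degree at least three in $\rho_\kappa$. As in the proof of Lemma \ref{primitive}, $\rho_\kappa=\dx\widetilde P+g$ with $\widetilde P\in\A_{2\kappa}$. We keep $b_1,\dots,b_{\kappa-1}$ and define the periodic functions
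\[
b_\kappa=\frac1\gamma\Big(\widetilde P+\int_0^x\big(g-\mu(u)\big)\Big),\qquad b_k=0\quad\text{for }k>\kappa .
\]
The entries $\dx^ju$ of $g$ have $j\le2l-7$. Under \eqref{H}, $\dt g$ and $\dx^{m-1}g$ are therefore bounded, and in particular
\begin{equation}\label{mut}
\Big|\frac d{dt}\mu(u)\Big|\lesssim1 .
\end{equation}
Together with Lemma \ref{bounds}, this shows that the $b_k$ still satisfy \eqref{bx} and \eqref{bt}. Consequently Lemma \ref{form} and \eqref{dE} remain valid. The $\rho_k$ with $k>\kappa$ are bounded by \eqref{bx}. With $\ell=l-\kappa\ge1$, the first sum in \eqref{identity} and \eqref{dE} becomes
\begin{equation}\label{resterm}
\sum_{k=1}^{l-1}\int(\rho_k-\gamma\,\dx b_k)\,z_{l-k}^2=\mu(u)\,\|\dx^\ell v\|^2+O\big(\|v\|_{H^{\ell-1}}^2\big).
\end{equation}

\subsection{Hamiltonian equations and the model equation}
Suppose that one of the nonlinearities in (2) is resonant, and fix $u\in H^\infty$ with $\mu(u)\ne0$. In this subsection constants may depend on $u$. If $F$ is Hamiltonian, then $F'(u)=\dx S$ with $S$ a symmetric differential operator, and we put $\cL_0=\cL=\dx(S-\dx^{2l})$. If $F=cu\dx^{m-2}u$, we put $\cL_0=(cu-\dx^2)\dx^{m-2}$. In both cases $\cL-\cL_0$ is bounded on $L^2$, and there are differential operators $X,Y$ with
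\[
\cL_0=XY,\qquad\cL_0^*=-YX .
\]

We claim that $\cL_0$ has arbitrarily large purely imaginary eigenvalues. Write $\cL_0=-\dx^m+B$, where $B$ has order at most $m-2$. Let $N$ be a large integer. On the circle $|\lambda+(\mathrm iN)^m|=N^{m-1}$ we have $|\lambda+(\mathrm i\xi)^m|\gtrsim\max\{|\xi|,N\}^{m-1}$ for all $\xi\in\mathbb Z$, so that $B(\lambda+\dx^m)^{-1}$ has norm $O(1/N)$ on $L^2$. The Riesz projection of $-\dx^m+\theta B$ for this circle is then continuous in $\theta\in[0,1]$, and so it has rank one. Thus $\cL_0$ has exactly one eigenvalue $\lambda$ inside the circle, and $\lambda\neq0$. If $\psi$ is a corresponding (smooth) eigenfunction, then $Y\psi\ne0$ and $\cL_0^*Y\psi=-\lambda Y\psi$. Hence $-\bar\lambda$ is in the spectrum of $\cL_0$. It lies inside the same circle, so $\lambda=-\bar\lambda$, as claimed.

Write $\psi=v_1+\mathrm iv_2$ with $v_1,v_2$ real. As $\lambda$ is imaginary and $E$ is symmetric,
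\[
E(\cL_0v_1,v_1)+E(\cL_0v_2,v_2)=0 .
\]
By \eqref{identity} and \eqref{resterm}, $\|\psi\|_{H^\ell}\lesssim\|\psi\|_{H^{\ell-1}}$ uniformly in $N$. By interpolation, $\|\psi\|\lesssim\|\psi\|_{H^{-m}}$. But then
\[
|\lambda|\,\|\psi\|_{H^{-m}}=\|\cL_0\psi\|_{H^{-m}}\lesssim\|\psi\|\lesssim\|\psi\|_{H^{-m}},
\]
which is false for large $N$. This proves (2).

\subsection{Nonexistence}
Let $F$ be resonant. Given $r,\delta>0$, put
\[
\mathcal B=\{\psi\in H^s:\ \|\psi\|_{H^s}\le r,\ \mu(\psi)\le-3\delta\}.
\]
From now on constants may also depend on $\delta$.

\begin{lemma}\label{smoothing}
There is $T=T(r,\delta)>0$ with the following property. Every solution $U\in C([0,T']:H^s)$ of \eqref{eq} with $T'\le T$ and $U(0)\in\mathcal B$ belongs to $L^2_{T'}H^{s+1}$. If in addition $U(0)\in H^{s+1}$, then $U\in C([0,T']:H^{s+1})$.
\end{lemma}

\begin{proof}
Suppose first that $u$ satisfies \eqref{H} and that $\mu(u)\le-\delta$ on $[0,T]$. By \eqref{dE}, \eqref{resterm} and interpolation, the function $v$ of Proposition \ref{linear} obeys
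\[
\frac d{dt}E(v,v)+\frac\delta2\|\dx^\ell v\|^2\lesssim\|v\|^2+\|f\|^2 .
\]
So \eqref{linear.1} holds, even with $\int_0^t\|v\|_{H^1}^2\,dt'$ added to its left-hand side. It follows that Propositions \ref{high} and \ref{diff} hold for such $u$, with $\|u\|_{L^2_TH^{n+1}}$ and $\|\widetilde u-u\|_{L^2_TH^1}$, respectively, added to their left-hand sides. For the former we use $\|u\|_{H^{n+1}}\lesssim\|\dt^qu\|_{H^1}+\|u\|_{H^n}$, which is true because $\|G_q(u)\|_{H^1}\lesssim\|u\|_{H^{n-1}}$ by Lemma \ref{product}.

Choose a dyadic $N_0=N_0(r,\delta)$ such that $\mu(P_{\le N}\psi)\le-2\delta$ for all $\psi\in\mathcal B$ and $N\ge N_0$. We run the argument of Section \ref{proofmain} with $\phi=U(0)$, starting from $u_{N_0}$ instead of $u_1$. By \eqref{mut}, if $T$ is small in terms of $r$ and $\delta$, the bound $\|u_N\|_{H^\sigma}\le R$ assumed in Subsection \ref{apriori} implies $\mu(u_N)\le-\delta$. The two propositions are thus available, and Subsections \ref{apriori}--\ref{uniqueness} show that $u_N\to U$ on $[0,T']$.

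The additional terms give \eqref{step} for $J(u_{2N}-u_N)$, with both norms taken in $L^2$ in time. By Lemma \ref{sum} and \eqref{tail}, $u_N$ converges in $L^2_TH^{s+1}$. If $\phi\in H^{s+1}$, we apply Lemma \ref{sum} and \eqref{tail} to \eqref{step} with $s+1<n$ in place of $s$, and obtain convergence in $C([0,T]:H^{s+1})$.
\end{proof}

The set $\{\mu>0\}$ is open and nonempty in $H^s$, so it contains some $\phi\notin H^{s+1}$. Put $r=\|\phi\|_{H^s}+1$ and $\delta=\mu(\phi)/4$. Suppose that $u\in C([0,t_0]:H^s)$ solves \eqref{eq} with $u(0)=\phi$. Then $U(x,t)=u(-x,t_0-t)$ also solves \eqref{eq}. After decreasing $t_0$, we have $t_0\le T(r,\delta)$ and $U(t)\in\mathcal B$ for all $t\in[0,t_0]$. By Lemma \ref{smoothing}, $U(t_1)\in H^{s+1}$ for some $t_1<t_0$. Applying the lemma again from time $t_1$, we find that $U(t_0)=\phi(-\,\cdot)$ is in $H^{s+1}$. This contradiction proves (3). \qed

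\end{document}
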